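\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{ex}[pro]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\add}{\operatorname{add}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\phd}{\phi\mathrm{dim}\,}
\newcommand{\psd}{\psi\mathrm{dim}\,}

\begin{document}

\title{The $\phi$-dimension of special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a special biserial algebra over a field. We prove that the Igusa--Todorov functions $\phi$ and $\psi$ are bounded on the finitely generated $\Lambda$-modules, by a number which depends only on the number of simple $\Lambda$-modules. Thus the $\phi$-dimension conjecture, which fails in general, holds for all special biserial algebras and for all algebras derived equivalent to them.
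\end{abstract}

\maketitle

\section{Introduction}

All algebras in this paper are finite dimensional over an arbitrary field $k$, and all modules are finitely generated right modules.

In \cite{IT} Igusa and Todorov attached to every module $M$ two integers $\phi(M)$ and $\psi(M)$, which agree with the projective dimension when the latter is finite. The supremum $\phd\Lambda$ of $\phi$ bounds the finitistic dimension of $\Lambda$. It also bounds the number of steps after which two modules can first have isomorphic syzygies, up to projective summands.

Fernandes, Lanzilotta and Mendoza conjectured in \cite{FLM} that $\phd\Lambda$ is always finite. This holds for selfinjective algebras \cite{HL}, and for algebras which have finite selfinjective dimension or are syzygy-finite, in particular for monomial algebras \cite{LM}. Counterexamples were given by Barrios and Mata \cite{BM} and by Hanson and Igusa \cite{HI}, and an algebra of infinite finitistic dimension has recently been constructed \cite{O}. It remains to decide for which classes of algebras the conjecture is true. We refer to \cite{BLM} for a survey.

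Here we settle the case of special biserial algebras. Erdmann, Holm, Iyama and Schr\"oer proved in \cite{EHIS} that these algebras have representation dimension at most three, so that their finitistic dimension is finite by \cite{IT}. That argument gives no bound for $\phi$. The results quoted above cover the selfinjective and the monomial special biserial algebras, but in general such an algebra is neither syzygy-finite nor of finite selfinjective dimension (Example \ref{example}). To our knowledge the general case was open.

We prove that there is a function $F$ such that $\phd\Lambda\le F(n)$ for every special biserial algebra $\Lambda$ with $n$ simple modules (Theorem \ref{main}). The bound depends neither on the field nor on the lengths of the relations.

The difficulty is that a long string module may lose a bounded piece at each syzygy. If arbitrarily long strings could be used up in this way, $\phi$ might be unbounded. In Section 3 we single out a set of vertices, called persistent, whose projective modules are injective and are permuted by the Nakayama functor. After a bounded number of syzygies, a long string consists of a central block whose peaks and deeps are persistent, and two endings taken from a finite set. We encode the block by an element of a free product of groups, which the two endings multiply from the left and from the right. A monotonicity argument shows that two endings which use up the block between them must move at the same speed. Hence only boundedly many blocks are ever used up (Proposition \ref{mortal}), and the theorem follows from Fitting's lemma.

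The tools have classical origins. We use the classification of indecomposable modules of \cite{WW,BR}. Syzygies of string modules have been computed before, for instance in \cite{LiM}. The map $\gamma$ of Section 2 is the analogue of Gustafson's map for serial rings \cite{Gu}. The order in Section 3 is a variant of the usual order on strings \cite{BR}, and the permutation $g$ there is Green's walk \cite{Gr}.

\section{Preliminaries}

Let $K_0$ be the free abelian group on the isomorphism classes of indecomposable nonprojective $\Lambda$-modules. Every module has a class in $K_0$, projective summands being ignored, and the syzygy induces an endomorphism $\Omega$ of $K_0$. For a module $M$, let $\langle\add M\rangle$ be the subgroup generated by its summands. Then $\phi(M)$ is the least $d\ge0$ such that $\Omega$ is injective on $\Omega^s\langle\add M\rangle$ for all $s\ge d$. The number $\psi(M)$ is obtained by adding to $\phi(M)$ the largest finite projective dimension of a summand of $\Omega^{\phi(M)}M$. The suprema of these functions are $\phd\Lambda$ and $\psd\Lambda$.

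Let $V$ be a vector space with an endomorphism $T$. Its \emph{ascent} $\asc V\in\mathbb N\cup\{\infty\}$ is the least $d$ such that every vector killed by a power of $T$ is killed by $T^d$. Clearly $\asc V\le\dim V$, and the ascent does not increase on passing to an invariant subspace. Since $T$ is injective on $T^sV$ for $s\ge\asc V$, we have
\begin{equation}\label{phiasc}
\phd\Lambda\le\asc(K_0\otimes\Q).
\end{equation}

\begin{lem}\label{ascent}
Let $W$ be a $T$-invariant subspace of $V$. Then
\begin{itemize}
\item[(a)] $\asc V\le\asc W+\asc(V/W)$.
\item[(b)] If $W$ is finite dimensional, then $\asc(V/W)\le\asc V$.
\end{itemize}
\end{lem}

\begin{proof}
(a) is immediate. For (b), write $W=W_0\oplus W_1$ by Fitting's lemma, with $T$ nilpotent on $W_0$ and bijective on $W_1$. Suppose that $T^jv\in W$. There is $w\in W_1$ with $T^j(v-w)\in W_0$, so $v-w$ is killed by a power of $T$. If $d=\asc V$ is finite, then $T^dv=T^dw\in W$.
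\end{proof}

From now on $\Lambda=kQ/\mathcal I$ is special biserial in the sense of \cite{SW}. That is, $\mathcal I$ is admissible, at most two arrows start and at most two arrows end at each vertex, and for each arrow $a$ there is at most one arrow $b$ with $ab\notin\mathcal I$ and at most one arrow $c$ with $ca\notin\mathcal I$. Paths are composed from left to right. Let $n$ be the number of vertices and put $N=2n$. In the sequel, \emph{bounded} means bounded by a function of $n$ alone.

We add arrows to $Q$, declared to be zero in $\Lambda$, until exactly two arrows start and two end at each vertex. There are then $N$ arrows. For an arrow $a$, let $\bar a$ be the other arrow with the same source. By matching the incoming with the outgoing arrows at each vertex, we choose a permutation $f$ of the arrows such that $ab\ne0$ in $\Lambda$ implies $b=f(a)$. The module $a\Lambda$ is zero or uniserial, and the nonzero paths $a\,f(a)\cdots f^{l-1}(a)$ form a basis of it.

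Let $a,\bar a$ start at $v$, so that the projective module $P_v$ has radical $a\Lambda+\bar a\Lambda$. If this sum is not direct, we call $v$, $a$ and $\bar a$ \emph{binomial}. In this case the longest nonzero paths $p,p'$ starting with $a,\bar a$ are proportional, and have length at least two. Their last arrows differ, since otherwise one would be a proper terminal segment of the other, and both would vanish. The last arrow of $p$ therefore kills the submodule of length two of $\bar a\Lambda$, but not that of $a\Lambda$. Hence $a\Lambda\cap\bar a\Lambda=kp$, and this is the socle of $P_v$. Moreover every arrow kills $p$ from the left, because it kills one of $p,p'$. So the nonzero paths ending at the target of $p$ are the terminal segments of $p$ and $p'$, and a comparison of dimensions shows that $P_v$ is injective.

If $a$ is binomial, let $m(a)$ be the length of $p$. Otherwise let $m(a)$ be the least $l\ge1$ such that $a\,f(a)\cdots f^{l-1}(a)=0$. Put $\gamma a=f^{m(a)}(a)$.

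It is convenient to unroll the orbits of $f$. For each orbit we take a copy of $\Z$, called a \emph{line}, and a map $x\mapsto a_x$ onto the orbit with $a_{x+1}=f(a_x)$. The elements of a line are its \emph{positions}, and we attribute to $x$ the properties of $a_x$. A \emph{deck translation} is a translation by a multiple of the size of the orbit. We put $\gamma x=x+m(a_x)$.

\begin{lem}\label{gamma}
\begin{itemize}
\item[(a)] $\gamma(x+1)\ge\gamma x$, and the inequality is strict if $x$ is binomial.
\item[(b)] The map $\gamma$ is injective on the set of binomial arrows, and $\gamma\bar a=\overline{\gamma a}$ for each such arrow $a$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $p$ is a path with $ap\ne0$, then $p$ has length less than $m(fa)$. For binomial $fa$ this uses that arrows kill the socle path from the left. Taking $ap$ of length $m(a)$ in the binomial case gives $m(fa)\ge m(a)$. Taking it of length $m(a)-1$ in the other case gives $m(fa)\ge m(a)-1$, which is trivial if $m(a)=1$.

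(b) The arrow $\gamma a$ is the image under $f$ of the last arrow of the socle path starting with $a$. This path cannot be extended to the left, so it is determined by its last arrow. The second assertion says that $p$ and $p'$ have the same target and different last arrows.
\end{proof}

We next describe string modules by their presentations. An \emph{interval} is a pair $I=[x,y]$ of positions on a line with $x<y\le\gamma x$, taken up to deck translation. It is \emph{full} if $y=\gamma x$. Its path is $p_I=a_x\cdots a_{y-1}$, its \emph{initial arrow} is $a_x$, and its \emph{terminal arrow} is $a_y$, the arrow which would continue $p_I$.

\begin{defi}\label{zigzag}
A \emph{zigzag} is a sequence $Z=(I_1,\dots,I_{2r})$ of intervals, $r\ge1$, written from left to right, such that
\begin{itemize}
\item[(a)] the initial arrows of $I_{2i-1}$ and $I_{2i}$ are of the form $a,\bar a$, and we say that these intervals meet at a \emph{peak};
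\item[(b)] the terminal arrows of $I_{2i}$ and $I_{2i+1}$ are of the form $b,\bar b$, and we say that these intervals meet at a \emph{deep};
\item[(c)] only the outer intervals $I_1$ and $I_{2r}$ may be full.
\end{itemize}
Peaks and deeps are the \emph{junctions} of $Z$. The module $M(Z)$ has generators $g_1,\dots,g_r$ at the vertices of the peaks, and relators
\[
h_0=g_1p_{I_1},\qquad h_i=g_ip_{I_{2i}}-g_{i+1}p_{I_{2i+1}}\quad(0<i<r),\qquad h_r=g_rp_{I_{2r}}.
\]
\end{defi}

The modules $M(Z)$ are exactly the string modules. The inner intervals are maximal direct or inverse substrings, and each outer interval is one arrow longer than the corresponding, possibly trivial, end of the string. A band module is presented in the same way by a primitive cyclic sequence of nonfull intervals, each generator being replaced by a fixed vector space and one relator being twisted by an indecomposable automorphism of it.

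We use the following classification \cite{WW,BR}. Every indecomposable $\Lambda$-module is of exactly one of three kinds: a string module, a band module, or a module $P_v$ with $v$ binomial. All these modules are indecomposable, and $M(Z)\simeq M(Z')$ if and only if $Z'$ is $Z$ or its reverse.

For a nonfull interval $I=[x,y]$ put $I^*=[y,\gamma x]$. By Lemma \ref{gamma} this is an interval, and it is not full if $x$ is binomial.

\begin{pro}\label{syzygy}
Let $Z$ be a zigzag. If $Z$ consists of two full intervals at a binomial peak, then $\Omega M(Z)$ is simple, so its zigzag consists of two intervals of length one. In all other cases $\Omega M(Z)$ is the direct sum of the modules of the zigzags obtained as follows.
\begin{itemize}
\item[(1)] Replace each nonfull interval $I$ by $I^*$, and delete the full ones.
\item[(2)] At each end whose outer interval is not full and has terminal arrow $b$, attach the interval of length one with initial arrow $\bar b$.
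\item[(3)] At each end whose outer interval is full and starts at a binomial peak, lengthen the neighbouring interval $I^*=[y,\gamma x]$ to $[y,\gamma x+1]$.
\item[(4)] Cut the sequence at each former peak which is not binomial, and discard empty pieces.
\end{itemize}
\end{pro}

\begin{proof}
In the first case $M(Z)$ is the quotient of $P_v$ by its socle. In general $\Omega M(Z)$ is the submodule generated by $h_0,\dots,h_r$ in the projective module on $g_1,\dots,g_r$.

Let $I$ be a nonfull interval belonging to $g_i$, and let $h$ be the relator in which it occurs. The first arrow of $p_{I^*}$ kills the other summand of $h$, if there is one. Hence the products of $h$ with the nontrivial paths starting with this arrow are, up to sign, the vectors $g_ip$ with $p$ a path properly extending $p_I$. These chains of vectors span the submodule, together with the $h_j$. If $I$ is an outer interval with terminal arrow $b$, then $h\bar b=0$, which gives (2).

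If the peak of $g_i$ is not binomial, the nonzero vectors of its chains are independent and $hp_{I^*}=0$, which gives (4). The relator of a full interval at such a peak is zero. If the peak is binomial and neither of its intervals is full, the two chains end in proportional socle vectors, and so meet in a deep. If one of the intervals is full, its relator is proportional to the last vector of the other chain, and the next arrow kills this vector. This gives (3). There are no other linear dependences. The scalars which occur can be removed by rescaling the basis along each string.
\end{proof}

We call $I^*$, lengthened if rule (3) applies to it, the \emph{descendant} of $I$. The remaining intervals of the syzygy are \emph{new}. There are at most two of these, and they have length one.

\section{Blocks associated to the persistent vertices}

We begin with the behaviour of one side of a zigzag under syzygies. Let $I$ be an interval of a zigzag and $x$ one of its endpoints. The \emph{mark} of $I$ at $x$ consists of the position $x$ and the \emph{tail}, which is the list of intervals lying beyond $x$, read away from $I$. The mark is \emph{upper} if $x$ is the initial endpoint of $I$, and \emph{lower} otherwise. More generally, we admit as a mark any position with a list of intervals which satisfies the conditions of Definition \ref{zigzag} at that position and beyond it.

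A mark with empty tail is called \emph{bare} and is written $(x)$. It is necessarily lower. If the tail starts with an interval $J$, we write the mark as $(x,\nu)$, where $\nu$ is the mark of $J$ at its far endpoint. We define a map $\omega$, which exchanges lower and upper marks, by recursion.
\begin{itemize}
\item $\omega(x)$ is the upper mark at $x$ whose tail is one interval of length one.
\item For a lower mark, $\omega(x,\nu)=(x,\omega\nu)$. Here the new tail starts with the interval from the near endpoint of $J$ to the position of $\omega\nu$.
\item For an upper mark,
\[
\omega(x,\nu)=\begin{cases}
(\gamma x)&\text{if $x$ is not binomial,}\\
(\gamma x+1)&\text{if $x$ is binomial and $J$ is full,}\\
(\gamma x,\omega\nu)&\text{otherwise.}
\end{cases}
\]
In the last case the new tail starts with $J^*$.
\end{itemize}

This restates Proposition \ref{syzygy} for one side of a zigzag. Namely, if a nonfull interval has the mark $\mu$ on one side, then its descendant has the mark $\omega\mu$ on that side. The summands of the syzygy which are cut off on that side depend only on $\mu$. We denote their direct sum by $S(\mu)$, which is zero if $\mu$ is bare.

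We order totally the marks of a given type on a given line. First we compare the positions. At a given position the bare mark is the smallest. Two marks $(x,\nu)$ and $(x,\nu')$ compare as $\nu$ and $\nu'$ do, after a deck translation which gives the first intervals of the two tails the same near endpoint.

\begin{lem}\label{monotone}
If $\mu\le\mu'$, then $\omega\mu\le\omega\mu'$.
\end{lem}

\begin{proof}
We use induction on the number of intervals in the tails. On lower marks $\omega$ preserves the position, and it sends the bare mark to the smallest upper mark at that position. Two nonbare lower marks at the same position are covered by induction.

Let now $\mu,\mu'$ be upper marks at $x\le x'$. Suppose that $x<x'$. If $x$ is not binomial, then $\omega\mu=(\gamma x)\le(\gamma x')\le\omega\mu'$. If $x$ is binomial, then $\omega\mu\le(\gamma x+1)\le(\gamma x')\le\omega\mu'$, by Lemma \ref{gamma}.

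Suppose that $x=x'$. If $x$ is not binomial, the images coincide. If it is binomial, the mark with $J$ full is the largest upper mark at $x$, and it has the largest image. All the other marks go to the position $\gamma x$, and induction applies.
\end{proof}

An arrow $a$ is \emph{persistent} if $\gamma^ja$ is binomial for all $j\ge0$. By Lemma \ref{gamma}, the persistent arrows are permuted by $\gamma$, and $a$ is persistent if and only if $\bar a$ is. So we can speak of persistent vertices and junctions. If $a$ is not persistent, then $\gamma^ja$ is not binomial for some $j<N$. If in addition $a$ is binomial, then $\gamma a$ is not persistent.

A line is \emph{regular} if it contains persistent positions. We list these in increasing order as $(x_i)_{i\in\Z}$. On them $\gamma$ is strictly increasing and commutes with the deck translations. Hence $\gamma x_i=x_{i+q}$ for an integer $q\ge1$ which depends only on the line. We put $\iota(x)=i$ when $x_{i-1}<x\le x_i$. If $x_{i-1}<x<x_i$, then Lemma \ref{gamma} gives $\gamma x_{i-1}<\gamma x\le\gamma x_i$, and the second inequality is strict when $x$ is binomial. Therefore $\iota(\gamma x)=\iota(x)+q$ for all $x$, and
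\begin{equation}\label{index}
\iota(\omega\mu)=\iota(\mu)+q\quad\text{for each upper mark $\mu$ at a nonpersistent position.}
\end{equation}
Here $\iota$ of a mark means $\iota$ of its position.

\begin{defi}
The \emph{blocks} of a zigzag are the pieces into which its nonpersistent junctions divide it. A \emph{pointed zigzag} is a pair $z=(Z,B)$ with $B$ a block of $Z$. Its left and right \emph{endings} are the marks at the two outer endpoints of $B$, up to deck translation. We say that $z$ is \emph{dying} if $B$ is a single full interval.
\end{defi}

Thus an ending is a mark, up to deck translation, which is bare or has nonpersistent position. A bare ending at a persistent arrow $b$ is called the \emph{turn} at $b$. We define the \emph{successor} $E^+$ of an ending $E$ as follows. If $E$ is the turn at $b$, then $E^+$ is the bare ending at $f(\bar b)$. Otherwise $E^+=\omega E$, which is again an ending.

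Along a sequence of nonbare endings the arrow changes from $a$ to $\gamma a$ every two steps, and this requires $a$ to be binomial. So every ending has a bare $t$-th successor for some $1\le t\le2N$. We call an ending \emph{standard} if it is bare or an iterated successor of a bare ending. There are $e\le2N^2$ standard endings, and their tails have at most $2N$ intervals. The $e$-th successor of a standard ending is periodic under the successor map.

\begin{lem}\label{successor}
Let $z=(Z,B)$ be a pointed zigzag which is not dying, with endings $L$ and $R$. There is a pointed zigzag $z^+=(Z^+,B^+)$ with endings $L^+$ and $R^+$ such that
\[
\Omega M(Z)\simeq M(Z^+)\oplus S(L)\oplus S(R).
\]
The block $B^+$ consists of the descendants of the intervals of $B$ and of the new intervals at the turns.
\end{lem}

\begin{proof}
The junctions inside $B$ are persistent. So they are not cut, and they remain persistent unless rule (3) removes them.

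Let $I$ be a full interval of $B$. It is an outer interval of $Z$, and its peak is persistent, for otherwise $B=(I)$. Then its terminal arrow is persistent too. Hence the outer interval of $B$ is not full on a side which is not a turn, and on such a side the assertion follows from the description of $\omega$.

Consider a turn at $b$. If the outer interval is not full, rule (2) attaches an interval with terminal arrow $f(\bar b)$ at a persistent peak. If it is full, with initial arrow $a$, then $b=\gamma a$, and rule (3) produces the terminal arrow $f(\gamma\bar a)=f(\bar b)$. In the exceptional case of Proposition \ref{syzygy} the turns are at $b$ and $\bar b$, and the two new intervals have terminal arrows $f(\bar b)$ and $f(b)$. We order them accordingly.
\end{proof}

We call $z^+$ the \emph{successor} of $z$. Its formation commutes with reversal. The next lemma shows that standard endings suffice to describe high syzygies.

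\begin{lem}\label{age}
There is a set $\mathcal Y$ consisting of a bounded number of zigzags, each with at most $4N$ intervals, with the following property. For every zigzag $Z$, each indecomposable summand of $\Omega^{2N}M(Z)$ is given by a zigzag which lies in $\mathcal Y$ or has a block with standard endings.
\end{lem}

\begin{proof}
Call an interval young if it has length one or descends from such an interval in fewer than $2N$ steps. An interval has at most two possible descendants, so the number of young intervals is bounded. Let $\mathcal Y$ consist of the zigzags made of at most $4N$ young intervals.

Let $Z=Z_0,\dots,Z_{2N}$ be zigzags, each produced from the previous one by Proposition \ref{syzygy}. At most $4N$ intervals of $Z_{2N}$ do not descend from $Z_0$, and these are young. So if $Z_{2N}\notin\mathcal Y$, there are intervals $I_s$ of $Z_s$ such that $I_{s+1}$ is the descendant of $I_s$. We point $Z_s$ by the block containing $I_s$. For $s<2N$ the interval $I_s$ is not full, so each of these pointed zigzags is the successor of the previous one. On each side the ending is bare at some time $s\le2N$, and it is standard from then on.
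\end{proof}

We now describe the evolution of the block itself. A block with more than one interval lies on regular lines only. If one interval of $B$ lies on a regular line, we call $z=(Z,B)$ \emph{regular}. A pointed zigzag is regular if and only if its successor is.

Let $G$ be the free product of $\Q/\Z$, whose elements we write as $t^c$, and a group $\{1,s\}$ of order two. For an interval $I=[x,y]$ of a regular block put
\[
c(I)=\pm\frac{\iota(y)-\iota(x)}{q}\in\Q/\Z,
\]
with the sign $+$ when the initial endpoint of $I$ is on the left. If $B=(I_1,\dots,I_l)$, the \emph{code} of $z$ is
\[
w(z)=t^{c(I_1)}\,s\,t^{c(I_2)}\,s\cdots s\,t^{c(I_l)}\in G.
\]
For a persistent arrow $b$ put $u(b)=st^{1/q}$, where $q$ belongs to the line of $\bar b$. This element depends only on the $\gamma$-orbit of $b$. We put $u(E)=u(b)$ if $E$ is the turn at $b$, and $u(E)=1$ for all other endings.

\begin{lem}\label{code}
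\begin{itemize}
\item[(a)] If $z$ is regular and not dying, with endings $L$ and $R$, then $w(z^+)=u(L)^{-1}w(z)u(R)$.
\item[(b)] At most two regular pointed zigzags have given endings and a given code. If there are two, both blocks are single intervals.
\item[(c)] The successor map is injective on the nondying pointed zigzags with given endings.
\end{itemize}
\end{lem}

\begin{proof}
(a) The passage from $I$ to $I^*$ changes the sign in the definition of $c$, and replaces the numerator $d$ by $q-d$. So $c(I^*)=c(I)$. By \eqref{index}, a lengthening at a nonpersistent peak does not affect $c$ either.

Suppose that $R$ is the turn at $b$. If $I_l$ is not full, the new interval contributes the factor $st^{1/q}$. If $I_l$ is full, then $w(z)$ ends in $t^{c(I_{l-1})}s$, and rule (3) replaces this by $t^{c(I_{l-1})+1/q}$. In both cases the code is multiplied on the right by $u(b)$. The left side is symmetric. In the exceptional case of Proposition \ref{syzygy}, the code $s$ becomes $t^{-1/q}st^{1/q'}$, where $u(L)=st^{1/q}$ and $u(R)=st^{1/q'}$. So the formula holds there as well.

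(b) For $1<j<l$ the interval $I_j$ is not full and has persistent endpoints, so $c(I_j)\ne0$. By the normal form theorem for free products, the code determines $l$ and all the $c(I_j)$.

Suppose that $l\ge2$, and let $I_j=[x,y]$ with $j<l$. If $x$ is on the left, then $y$ is persistent and $y<\gamma x$, so $0\le\iota(y)-\iota(x)<q$. If $y$ is on the left, then $x$ is persistent, so $0<\iota(y)-\iota(x)\le q$. In both cases the left endpoint and $c(I_j)$ determine $I_j$. Thus $I_1,\dots,I_{l-1}$ are determined successively from the left ending. In the same way $I_l$ is determined from the right ending.

If $l=1$ and $I_1=[x,y]$, then $0\le\iota(y)-\iota(x)\le q$. This leaves at most two values of $\iota(y)$, and $y$ is determined by $\iota(y)$ and $a_y$.

(c) Two such pointed zigzags with the same successor are both regular or both not. By (a) and (b), we only need to consider blocks $[x,y]$ and $[x,y']$ consisting of one nonfull interval. Their descendants are $[y,x']$ and $[y',x']$, where $x'$ is the position of the successor of the upper ending. Hence $y=y'$.
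\end{proof}

For a persistent arrow $b$, let $g(b)$ be the first persistent arrow among $f(\bar b),f^2(\bar b),\dots$. Then $g$ is a permutation of the persistent arrows which commutes with $\gamma$. For an ending $E$ at a position $x$ of a regular line, let $[E]$ be the $\gamma$-orbit of the arrow at $x_{\iota(x)}$. By \eqref{index},
\begin{equation}\label{walk}
[E^+]=g[E]\ \text{ if $E$ is a turn},\qquad [E^+]=[E]\ \text{ otherwise}.
\end{equation}
So the endings follow the walk $g$, with delays between the turns. We define the \emph{speed} of a periodic ending as the proportion of turns in its cycle.

\begin{pro}\label{speed}
If $E$ and $E'$ are periodic endings on regular lines and $[E]=[E']$, then $E$ and $E'$ have the same speed.
\end{pro}

\begin{proof}
We use the following consequence of Lemma \ref{monotone} and \eqref{index}. Let $\mu\le\mu'$ be lower marks which are endings, with $\iota(\mu)=\iota(\mu')$. Then the successors of $\mu'$ reach a turn no later than those of $\mu$. Indeed, until a turn occurs, the two sequences of marks stay in the same order and in a common set $(x_{i-1},x_i]$, and a turn occurs exactly at the position $x_i$.

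For a persistent arrow $b$, let $\tau(b)$ be the number of steps from the turn at $b$ to the next turn. It is odd or infinite. If it is finite, the next turn is at $\gamma^{(\tau(b)-1)/2}g(b)$. We claim that
\begin{equation}\label{fifo}
\tau(b)\le\tau(\gamma^db)+2d\qquad\text{for all }d\ge0.
\end{equation}
It is enough to treat $d=1$, and we may assume that $\tau(b)\ge3$. Let $x$ be a position of $\bar b$. The third successor of the turn at $b$ is $\omega^2(x+1)$. This mark is at least $(\gamma x+1)$ and has the same value of $\iota$. Since $(\gamma x+1)$ is the first successor of the turn at $\gamma b$, we get $\tau(b)-3\le\tau(\gamma b)-1$, as claimed.

Suppose that $E$ has speed zero. Replacing $E$ by $E^+$ if necessary, we may assume that it is lower, with position in $(x_{i-1},x_i)$. Then $E\ge(x_{i-1}+1)$. Hence $\tau(b)=\infty$, where $\bar b$ is the arrow at $x_{i-1}$. By \eqref{fifo}, $\tau$ is infinite on the whole $\gamma$-orbit of $b$. If the cycle of $E'$ contained a turn, the last one before $E'$ would be at an arrow of this orbit, by \eqref{walk}. It would never recur, which is absurd. So $E'$ has speed zero too.

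By symmetry, it remains to consider the case where both speeds are positive. By \eqref{walk}, the two cycles contain turns at arrows $b_0$ and $b_0'=\gamma^{d_0}b_0$, for some $d_0\ge0$. Let $b_j$ and $b_j'$ be the arrows of the following turns. If $b_j'=\gamma^{d_j}b_j$ with $d_j\ge0$, then $b_{j+1}'=\gamma^{d_{j+1}}b_{j+1}$, where
\[
d_{j+1}=d_j+\tfrac12\bigl(\tau(b_j')-\tau(b_j)\bigr),
\]
and $d_{j+1}\ge0$ by \eqref{fifo}. Summing, we obtain
\[
\sum_{i<j}\tau(b_i)\le2d_0+\sum_{i<j}\tau(b_i')\qquad\text{for all }j.
\]
So the speed of $E$ is at least that of $E'$. The opposite inequality follows by symmetry.
\end{proof}

\section{Main results}

Let $\mathcal M$ be the set of pointed zigzags with standard endings. An element of $\mathcal M$ is \emph{mortal} if it is dying or has a dying iterated successor, and \emph{immortal} otherwise. We first show that long blocks cannot be used up.

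\begin{pro}\label{mortal}
The number of mortal elements of $\mathcal M$ is bounded.
\end{pro}

\begin{proof}
A dying element is determined by its endings, so there are at most $e^2$ of them. By Lemma \ref{code}(c), each element of $\mathcal M$ is the successor of at most $e^2$ elements. Hence it suffices to bound $l$ in a chain $z_0,\dots,z_l$ in $\mathcal M$ with $z_{j+1}=z_j^+$ and $z_l$ dying. The $z_j$ are distinct, since $z_l$ has no successor. We may assume that $l\ge e$. The endings $L_j,R_j$ of $z_j$ are periodic for $j\ge e$.

Suppose first that the chain is not regular. Then the blocks are single intervals on one line, and there are no turns. Let $P\le e^2$ be a common period of $L_e$ and $R_e$, which is necessarily even. Let $\mu$ be the upper and $\mu'$ the lower mark of the block of $z_e$. There are deck translations $d,d'$ with $\omega^P\mu=\mu+d$ and $\omega^P\mu'=\mu'+d'$. The lower mark $\omega\mu$ lies between two deck translates of $\mu'$. Applying all powers of $\omega^P$ and using Lemma \ref{monotone}, we find that $d=d'$. So $l\ge e+P$ would give $z_{e+P}=z_e$. Thus $l<e+e^2$.

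Suppose now that the chain is regular. The block of $z_l$ has the form $[x,\gamma x]$. Hence $w(z_l)=1$ and $[L_l]=[R_l]$. By Proposition \ref{speed}, the left and right endings have the same speed $\kappa$.

Fix $j$ with $e\le j\le l$. Let $\lambda$ and $\rho$ be the numbers of turns among $L_j,\dots,L_{l-1}$ and among $R_j,\dots,R_{l-1}$, respectively. The periods are at most $e$, so both numbers differ from $\kappa(l-j)$ by less than $e$. Therefore $|\lambda-\rho|<2e$.

By \eqref{walk}, the $i$-th last turn on either side is at an arrow of the $\gamma$-orbit $g^{-i}[L_l]$. So it gives the same element $u_i\in G$ on both sides. Lemma \ref{code}(a) now yields
\[
w(z_j)=u_\lambda\cdots u_1\,u_1^{-1}\cdots u_\rho^{-1}.
\]
After cancellation, this is a product of fewer than $2e$ elements of the form $u(b)^{\pm1}$. By Lemma \ref{code}(b), there are at most $2e^2(2N+1)^{2e}$ possibilities for $z_j$. Since the $z_j$ are distinct, $l$ is bounded.
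\end{proof}

We can now prove the main theorem. The summands cut off in Lemma \ref{successor} depend only on the endings, so they cancel in a linear combination whose endings cancel.

\begin{teo}\label{main}
There is a function $F\colon\mathbb N\to\mathbb N$ such that
\[
\phd\Lambda\le\asc(K_0\otimes\Q)\le F(n)
\]
for every special biserial algebra $\Lambda$ with $n$ simple modules, over any field.
\end{teo}

\begin{proof}
Put $V=K_0\otimes\Q$. By \eqref{phiasc}, we only have to bound $\asc V$. Let $V_s$ be the subspace spanned by the string modules. It is invariant by Proposition \ref{syzygy}.

\emph{Step 1: band modules.} The band modules form a basis of $V/V_s$, and the computation in Proposition \ref{syzygy} applies to a band module $X$. If some peak is not binomial, the cyclic sequence is cut. The automorphism can then be absorbed in the choice of bases, and $\Omega X$ is a direct sum of string modules.

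If all peaks are binomial, then $\Omega X$ is presented by the cyclic sequence of the intervals $I^*$, with the same automorphism up to a scalar and inversion. This sequence is primitive, because $I\mapsto I^*$ is injective on intervals with binomial initial arrow. So $\Omega X$ is a band module. The projective cover of $X$ is injective, so it is the injective envelope of $\Omega X$. Thus $\Omega X$ determines $X$.

In two steps, a junction with arrow $a$ is either cut or becomes a junction with arrow $\gamma a$. Hence $V/V_s$ is the direct sum of two invariant subspaces. The first is spanned by the bands whose junctions are all persistent, and $\Omega$ is injective on it. The second is spanned by the other bands, and is killed by $\Omega^{2N}$. So $\asc(V/V_s)\le2N$.

\emph{Step 2: a model for the string modules.} Let $\mathcal S$ be the set consisting of the zigzags in $\mathcal Y$, those of the summands of $S(E)$ for $E$ standard, and those of the summands of $\Omega M(Z)$ for $(Z,B)\in\mathcal M$ dying. Let $\mathcal T$ be the set of zigzags of the summands of $\Omega^jM(Z)$, for $Z\in\mathcal S$ and $0\le j<2N$. The set $\mathcal S$ has a bounded number of elements, each with a bounded number of intervals. By Proposition \ref{syzygy}, the same is true of $\mathcal T$.

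Let $\overline{\mathcal M}$ be the set $\mathcal M$ modulo reversal, and let
\[
\widetilde V=\Q\overline{\mathcal M}\oplus\Q\mathcal T
\]
be the vector space with basis $\overline{\mathcal M}\sqcup\mathcal T$. Define $\pi\colon\widetilde V\to V_s$ by sending a basis element with zigzag $Z$ to the class of $M(Z)$, and let $V'$ be the image. By Lemma \ref{age}, $\Omega^{2N}V_s\subseteq V'$.

If a zigzag has two distinct blocks with standard endings, it is the union of two of their tails, and so has at most $4N$ intervals. By the classification of string modules, $\pi$ therefore maps all but finitely many basis elements injectively to basis elements of $V_s$. Hence $\ker\pi$ is finite dimensional.

We define an endomorphism $T$ of $\widetilde V$ with $\pi T=\Omega\pi$. For $z\in\overline{\mathcal M}$ not dying, with endings $L$ and $R$, we put
\begin{equation}\label{lift}
Tz=z^++S(L)+S(R),
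\end{equation}
where each $S(E)$ stands for a fixed element of $\Q\mathcal T$ listing its summands. This is compatible with $\pi$ by Lemma \ref{successor}. For any other basis element $v$ we have $\Omega\pi v\in V'$, by the definition of $\mathcal T$ and Lemma \ref{age}, and we let $Tv$ be any preimage. In particular $V'$ is invariant. Lemma \ref{ascent} gives
\[
\asc V\le\asc(V/V_s)+\asc(V_s/V')+\asc V'\le4N+\asc\widetilde V.
\]

\emph{Step 3: the ascent of the model.} For a standard ending $E$, let $\varepsilon_E$ be the linear form on $\Q\overline{\mathcal M}$ which counts how many of the two endings of a basis element are equal to $E$. Let $U\subseteq\Q\overline{\mathcal M}$ be spanned by the immortal elements, and let $\sigma$ be the endomorphism of $U$ given by $z\mapsto z^+$. Put
\[
W=\{v\in U\mid\varepsilon_E(v)=0\text{ for all standard }E\}.
\]
By Proposition \ref{mortal}, the dimension of $\widetilde V/W$ is bounded. For $v\in U$, equation \eqref{lift} and Lemma \ref{successor} give
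\[
Tv=\sigma v+\sum_E\varepsilon_E(v)S(E),\qquad
\varepsilon_E(\sigma v)=\sum_{D^+=E}\varepsilon_D(v).
\]
So $W$ is $T$-invariant, and $T$ agrees with $\sigma$ on it.

The map $z\mapsto z+z^{\mathrm{rev}}$, where $z^{\mathrm{rev}}$ is the reverse of $z$, embeds $U$ in the vector space on the immortal elements of $\mathcal M$, compatibly with successors. After $e$ steps, every such element has periodic endings. A periodic ending is the successor of only one periodic ending. So, by Lemma \ref{code}(c), the successor map is injective on the immortal elements of $\mathcal M$ with periodic endings. Hence $\sigma$ is injective on $\sigma^eU$, and $\asc W\le e$. By Lemma \ref{ascent}(a),
\[
\asc V\le4N+e+\dim(\widetilde V/W),
\]
and this number is bounded.
\end{proof}

We have made no attempt to optimize $F$. It must depend on $n$, since the linearly oriented quiver of type $\mathbb A_n$ with radical square zero has global dimension $n-1$.

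\begin{cor}
Let $\Lambda$ be a special biserial algebra with $n$ simple modules. Then
\begin{itemize}
\item[(a)] $\phd\Lambda\le F(n)$ and $\psd\Lambda\le2F(n)$, and the same holds for left modules.
\item[(b)] If $\Omega^jX\simeq\Omega^jY$ for some $j$, then $\Omega^{F(n)}X$ and $\Omega^{F(n)}Y$ are isomorphic up to projective summands.
\end{itemize}
\end{cor}

\begin{proof}
Finite projective dimensions are values of $\phi$, so $\psd\Lambda\le2\,\phd\Lambda$. The opposite algebra is again special biserial. This proves (a). In (b) the difference of the classes of $X$ and $Y$ is killed by $\Omega^j$, and hence by $\Omega^{F(n)}$.
\end{proof}

Finiteness of the $\phi$-dimension is invariant under derived equivalence (\cite{FLM}, Theorem 4.10). So we also obtain the following result.

\begin{cor}
Every algebra derived equivalent to a special biserial algebra has finite $\phi$-dimension and finite $\psi$-dimension.
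\end{cor}

We end with a small algebra to which the earlier criteria do not apply.

\begin{ex}\label{example}
Let $Q$ have vertices $1$ and $2$, a loop $\alpha$ at $1$, a loop $\epsilon$ at $2$, and arrows $\beta\colon1\to2$ and $\delta\colon2\to1$. Let $\Lambda$ be given by the relations
\[
\alpha^2=\delta\beta=\beta\epsilon=\epsilon\delta=\epsilon^2=\delta\alpha\beta=0,\qquad
\alpha\beta\delta=\beta\delta\alpha.
\]
Then $\Lambda$ is special biserial of dimension $10$, and $1$ is its only persistent vertex.

The band modules whose cyclic sequence has the paths $\alpha$ and $\beta\delta$ have only persistent junctions. By Step 1 above, for each $j$ their $j$-th syzygies form an infinite family of pairwise nonisomorphic indecomposable modules. So $\Lambda$ is not syzygy-finite.

For the simple module $S_2$ at the vertex $2$ we have
\[
\Omega S_2\simeq S_2\oplus\delta\Lambda,\qquad
\Omega^2(\delta\Lambda)\simeq\delta\Lambda\oplus S_2\oplus S_2.
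\]
So the number of indecomposable nonprojective summands of $\Omega^jS_2$ tends to infinity. If $\Lambda_\Lambda$ had finite injective dimension $d$, then $\Omega$ would be fully faithful on the $d$-th syzygies in the stable category, and this number would be eventually constant. Since $\Lambda\simeq\Lambda^{op}$, the selfinjective dimension of $\Lambda$ is infinite on both sides. Nevertheless $\phd\Lambda$ is finite, by Theorem \ref{main}.
\end{ex}

\end{document}
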